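\documentclass[12pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Act}{\mathit{Act}}
\DeclareMathOperator*{\opt}{opt}

\title{On Bellman Operator Reachability\\ by Rescaling Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be the $\max$- or $\min$-Bellman operator of a Markov decision process without end components, and let $\bm{s},\bm{t}$ be rational vectors. Varonka and Watanabe proved that one can decide whether the orbit of $\bm{s}$ under $\Phi$ contains $\bm{t}$, provided that $\bm{t}$ is not the fixed point of $\Phi$, or $\bm{s}$ and $\bm{t}$ are comparable, or the dimension is two. We give a short, self-contained proof of this theorem. Near its fixed point, $\Phi$ is a translate of a monotone, positively homogeneous map. One observation about such maps, followed by the pigeonhole principle, settles both the comparable case and the planar case. The argument treats maximum and minimum together, and it needs neither matrices nor the geometry of individual actions.
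\end{abstract}

\section{Introduction}

The reachability problem for a map $f$ asks whether a given point $\bm{t}$ occurs in the orbit $\bm{s},f(\bm{s}),f^2(\bm{s}),\dots$ of a given point $\bm{s}$. For rational affine maps, Kannan and Lipton solved it in polynomial time~\cite{KL}. For piecewise affine maps, Koiran, Cosnard and Garzon showed that no algorithm exists, even in the plane~\cite{KCG}.

Between these two classes lie the \emph{Bellman operators} of Markov decision processes (MDPs). Each coordinate of such an operator $\Phi$ is a maximum, or a minimum, of affine functions with non-negative coefficients. If the MDP has no end components, all orbits converge to a single fixed point $\mu\Phi$. Convergence does not tell us whether the limit is attained.

\begin{example}\label{ex:intro}
The Bellman operator
\[
\Phi(y,z)=\Bigl(\max\Bigl\{\frac z2,\frac{y+z}4\Bigr\}+\frac14,\ \ \frac{y+z}4+\frac14\Bigr)
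\]
has the fixed point $(\frac12,\frac12)$. The orbit $(0,\frac23)\mapsto(\frac7{12},\frac5{12})\mapsto(\frac12,\frac12)$ attains it. The orbit $(0,\frac34)\mapsto(\frac58,\frac7{16})\mapsto(\frac{33}{64},\frac{33}{64})\mapsto\cdots$ never does: from the last point shown onwards, each step halves the distance to the fixed point.
\end{example}

Varonka and Watanabe studied this problem for the maximum objective in~\cite{VWconf}, and for both objectives in~\cite{VW}. Their main result is the following~\cite[Proposition~3.2 and Theorems~3.12, 4.3, 4.6]{VW}.

\begin{theorem}[Varonka and Watanabe]\label{thm:main}
Let $\Phi\colon[0,1]^d\to[0,1]^d$ be the $\max$- or $\min$-Bellman operator of an MDP without end components, and let $\bm{s},\bm{t}\in[0,1]^d\cap\QQ^d$. Whether $\Phi^n(\bm{s})=\bm{t}$ for some $n\in\NN$ is decidable in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] $\bm{t}\neq\mu\Phi$;
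\item[\textup{(ii)}] $\bm{s}\le\bm{t}$ or $\bm{s}\ge\bm{t}$ componentwise;
\item[\textup{(iii)}] $d=2$.
\end{enumerate}
\end{theorem}

\paragraph{Our Approach.}
The difficulty lies in the target $\bm{t}=\mu\Phi$. As in~\cite{VW}, we wait until the orbit is close to $\bm{t}$ and move $\bm{t}$ to the origin. The operator then becomes a monotone, positively homogeneous map, and we use nothing else about it. We compare the orbit with rescaled copies of itself:
\begin{quote}
\emph{If an orbit reaches $\bm{0}$, and one of its points lies below a positive multiple of a later point, then the earlier point lies below $\bm{0}$. The same holds with ``above'' in place of ``below''.}
\end{quote}
The pigeonhole principle supplies such pairs of points. Among non-negative vectors, take two with the same support. In the plane, take two whose first coordinates have the same sign.

\paragraph{Contributions.}
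The contribution is a simpler proof of Theorem~\ref{thm:main}. For~(ii), the proof in~\cite{VW} derives four recurrences on sign vectors, one for each objective and each side of the fixed point. For~(iii), it passes to families of matrices, orders the lines of the actions by angle, and compares the extreme lines with the kernels of the matrices. This takes two rounds of case distinctions for the maximum and two more for the minimum. Lemmas~\ref{lem:key}, \ref{lem:comparable} and~\ref{lem:plane} below, each proved in a few lines, replace all of these steps. We also prove the preparatory facts, so that no outside result on MDPs is needed.

Two small extensions come with the argument. Maximising and minimising states may be mixed, as in turn-based stochastic games. Moreover, an orbit of a monotone, positively homogeneous map of the plane reaches $\bm{0}$ within two steps or not at all.

\paragraph{Organization.}
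\begin{itemize}
\item Section~\ref{sec:background} fixes the notation and proves convergence of the iteration.
\item Section~\ref{sec:any} proves the rescaling lemma and cases (i) and (ii).
\item Section~\ref{sec:plane} proves case (iii), and then the two-step bound.
\item Section~\ref{sec:related} gives the origins of the ingredients and the limits of the method.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Preliminaries}

Vectors are ordered componentwise, and $\bm{v},\bm{w}$ are \emph{comparable} if $\bm{v}\le\bm{w}$ or $\bm{v}\ge\bm{w}$. We write $\|\cdot\|$ for the maximum norm, and $\bm{0},\bm{1}$ for the constant vectors. The \emph{support} of a vector is the set of indices of its non-zero coordinates.

\begin{definition}[MDP]
An \emph{MDP} has states $1,\dots,d$ and two further sink states, \emph{goal} and \emph{fail}. Each state $i\in\{1,\dots,d\}$ has its own finite non-empty set $\Act_i$ of \emph{actions}, and each action $\alpha$ carries a rational probability distribution $P_\alpha$ on the $d+2$ states. We put
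\[
\bm{a}_\alpha=(P_\alpha(1),\dots,P_\alpha(d)),\qquad
L_\alpha(\bm{v})=\bm{a}_\alpha\cdot\bm{v}+P_\alpha(\mathit{goal}).
\]
An \emph{end component} is a non-empty set $C\subseteq\{1,\dots,d\}$, with a non-empty set of actions chosen at each of its states, such that the chosen actions are supported in $C$ and their transitions of positive probability make $C$ strongly connected.
\end{definition}

\begin{definition}[Bellman operator]
Designate each state $i\in\{1,\dots,d\}$ as maximising or minimising, and let $\opt$ stand for $\max$ or $\min$ accordingly. The \emph{Bellman operator} is
\[
\Phi\colon[0,1]^d\to[0,1]^d,\qquad \Phi(\bm{v})_i=\opt_{\alpha\in\Act_i}L_\alpha(\bm{v}).
\]
The $\max$- and $\min$-Bellman operators are those in which all states have the same kind.
\end{definition}

The map $\Phi$ is continuous and \emph{monotone}: $\bm{v}\le\bm{w}$ implies $\Phi(\bm{v})\le\Phi(\bm{w})$. Throughout, the MDP has no end components. The next lemma is the basis of the interval iteration of Haddad and Monmege~\cite{HM}. We include the standard argument.

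\begin{lemma}\label{lem:boxes}
The operator $\Phi$ has a unique fixed point $\mu\Phi$. The boxes
\[
B_N=\{\bm{v}:\Phi^N(\bm{0})\le\bm{v}\le\Phi^N(\bm{1})\}
\]
contain $\mu\Phi$, and their diameters tend to $0$. Moreover, $\Phi^n(\bm{s})\in B_N$ for all $\bm{s}\in[0,1]^d$ and $n\ge N$.
\end{lemma}

\begin{proof}
By monotonicity, $\Phi^N$ maps $[0,1]^d$ into $B_N$. This gives the last claim and shows that every fixed point lies in every box. By monotonicity and continuity, $\Phi^N(\bm{0})$ increases to a fixed point $\bm{p}$, and $\Phi^N(\bm{1})$ decreases to a fixed point $\bm{q}\ge\bm{p}$. It remains to show that $\bm{p}=\bm{q}$.

Suppose that $h=\max_i(q_i-p_i)>0$, and let $T$ be the set of states attaining this maximum. For $i\in T$, choose $\alpha\in\Act_i$ optimal at $\bm{q}$ if $i$ is maximising, and optimal at $\bm{p}$ otherwise. Then
\[
h=q_i-p_i\le L_\alpha(\bm{q})-L_\alpha(\bm{p})=\sum_{j=1}^dP_\alpha(j)(q_j-p_j)\le h.
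\]
Equality forces $P_\alpha$ to be supported in $T$. So the chosen actions never leave $T$, and a bottom strongly connected component of their transition graph is an end component, a contradiction.
\end{proof}

\subsection{Target problem}

An instance of \emph{Bellman operator reachability} (BOR) consists of an operator $\Phi$ as above and vectors $\bm{s},\bm{t}\in[0,1]^d\cap\QQ^d$. It is \emph{positive} if $\Phi^n(\bm{s})=\bm{t}$ for some $n\in\NN=\{0,1,\dots\}$.

The iterates $\Phi^n(\bm{s})$ and the corners of the boxes $B_N$ are rational and can be computed exactly. We never have to solve for $\mu\Phi$, since $\bm{t}=\mu\Phi$ holds exactly when $\Phi(\bm{t})=\bm{t}$.

\section{Reachability in Arbitrary Dimension}\label{sec:any}

We begin with case (i).

\begin{proposition}\label{prop:notfixed}
BOR is decidable for instances with $\bm{t}\ne\mu\Phi$.
\end{proposition}

\begin{proof}
Compute $B_0,B_1,\dots$ until $\bm{t}\notin B_N$. By Lemma~\ref{lem:boxes}, this happens, and then $\Phi^n(\bm{s})\ne\bm{t}$ for all $n\ge N$. Test the finitely many $n<N$ directly.
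\end{proof}

\subsection{The operator near its fixed point}

\begin{definition}
A map $F\colon\RR^d\to\RR^d$ is \emph{homogeneous} if $F(c\bm{v})=cF(\bm{v})$ for all $\bm{v}$ and all $c>0$. An \emph{orbit} of $F$ is a sequence $\bm{x}_0,\bm{x}_1,\dots$ with $\bm{x}_{n+1}=F(\bm{x}_n)$. It is \emph{mortal} if it contains $\bm{0}$.
\end{definition}

A homogeneous map fixes $\bm{0}$, so a mortal orbit is $\bm{0}$ from some point on. If the map is also monotone, it sends each of the sets $\{\bm{v}\ge\bm{0}\}$ and $\{\bm{v}\le\bm{0}\}$ into itself.

The following reduction is that of~\cite[Lemma~3.9 and Proposition~3.15]{VW}, with a direct proof.

\begin{lemma}\label{lem:local}
Given $\Phi$ and $\bm{t}=\mu\Phi$, one can compute $N\in\NN$ such that, for every $\bm{s}\in[0,1]^d$, the sequence
\begin{equation}\label{eq:orbit}
\bm{x}_n=\Phi^{N+n}(\bm{s})-\bm{t}\qquad(n\in\NN)
\end{equation}
is an orbit of a monotone homogeneous map.
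\end{lemma}

\begin{proof}
For $\alpha\in\Act_i$, put $g_\alpha=L_\alpha(\bm{t})-t_i$, and call $\alpha$ \emph{tight} if $g_\alpha=0$. Since $\opt_{\alpha\in\Act_i}g_\alpha=0$, every state has a tight action. Thus
\[
F(\bm{v})_i=\opt_{\alpha\in\Act_i\text{ tight}}\bm{a}_\alpha\cdot\bm{v}
\]
defines a monotone homogeneous map. Choose a rational $\delta>0$ with $2\delta\le|g_\alpha|$ for all non-tight $\alpha$. For $\bm{t}+\bm{v}\in[0,1]^d$ with $\|\bm{v}\|\le\delta$, we have $|\bm{a}_\alpha\cdot\bm{v}|\le\delta$ for all $\alpha$, and hence
\[
\Phi(\bm{t}+\bm{v})_i-t_i=\opt_{\alpha\in\Act_i}\,(g_\alpha+\bm{a}_\alpha\cdot\bm{v})=F(\bm{v})_i.
\]
Indeed, the tight terms lie in $[-\delta,\delta]$, while the others are at most $-\delta$ at a maximising state and at least $\delta$ at a minimising state.

Compute $N$ such that $B_N$ has diameter at most $\delta$. By Lemma~\ref{lem:boxes}, $\|\bm{x}_n\|\le\delta$ for all $n$, and so $\bm{x}_{n+1}=F(\bm{x}_n)$.
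\end{proof}

As $\bm{t}$ is fixed by $\Phi$, the instance is positive if and only if the orbit~\eqref{eq:orbit} is mortal. It therefore suffices to bound the time that a mortal orbit takes to reach $\bm{0}$.

\subsection{Rescaling an orbit}

\begin{lemma}[rescaling]\label{lem:key}
Let $\bm{x}_0,\bm{x}_1,\dots$ be a mortal orbit of a monotone homogeneous map $F$, and let $m<n$ and $c>0$. Then
\[
\bm{x}_m\le c\,\bm{x}_n\ \Longrightarrow\ \bm{x}_m\le\bm{0},
\qquad\qquad
\bm{x}_m\ge c\,\bm{x}_n\ \Longrightarrow\ \bm{x}_m\ge\bm{0}.
\]
\end{lemma}

\begin{proof}
Put $k=n-m$. Applying the monotone map $cF^k$ repeatedly to the inequality $\bm{x}_m\le c\,\bm{x}_{m+k}$ gives
\[
\bm{x}_m\le c\,\bm{x}_{m+k}\le c^2\bm{x}_{m+2k}\le c^3\bm{x}_{m+3k}\le\cdots,
\]
and the terms of this chain are eventually $\bm{0}$. For the second implication, reverse the inequalities.
\end{proof}

\subsection{Initial and target vectors are comparable}

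\begin{lemma}\label{lem:comparable}
In a mortal orbit of a monotone homogeneous map on $\RR^d$, if $\bm{x}_0$ is comparable with $\bm{0}$, then $\bm{x}_{2^d-1}=\bm{0}$.
\end{lemma}

\begin{proof}
Let $\bm{x}_0\ge\bm{0}$, so that all $\bm{x}_n\ge\bm{0}$. If $\bm{x}_{2^d-1}\ne\bm{0}$, then the $2^d$ vectors $\bm{x}_0,\dots,\bm{x}_{2^d-1}$ have non-empty supports. Two of them, $\bm{x}_m$ and $\bm{x}_n$ with $m<n$, have the same support, so $\bm{x}_m\le c\,\bm{x}_n$ for large $c$. Lemma~\ref{lem:key} gives $\bm{x}_m\le\bm{0}$ and thus $\bm{x}_m=\bm{0}$, a contradiction. For $\bm{x}_0\le\bm{0}$, reverse the inequalities between vectors.
\end{proof}

\begin{theorem}\label{thm:comparable}
BOR is decidable for instances in which $\bm{s}$ and $\bm{t}$ are comparable.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:notfixed}, we may assume that $\bm{t}=\mu\Phi$. Take $N$ from Lemma~\ref{lem:local}. By monotonicity, $\bm{x}_0=\Phi^N(\bm{s})-\Phi^N(\bm{t})$ is comparable with $\bm{0}$. By Lemma~\ref{lem:comparable}, the instance is positive if and only if $\Phi^{N+2^d-1}(\bm{s})=\bm{t}$.
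\end{proof}

\section{The Case $d=2$}\label{sec:plane}

We need just one fact about the plane: two vectors that agree in one coordinate are comparable.

\begin{lemma}\label{lem:plane}
In a mortal orbit of a monotone homogeneous map on $\RR^2$, the vector $\bm{x}_2$ is comparable with $\bm{0}$.
\end{lemma}

\begin{proof}
Otherwise none of $\bm{x}_0,\bm{x}_1,\bm{x}_2$ is comparable with $\bm{0}$. In particular, their first coordinates are non-zero, and two of these have the same sign. So for some $m<n\le2$ and $c>0$, the vectors $\bm{x}_m$ and $c\,\bm{x}_n$ have equal first coordinates and are therefore comparable. By Lemma~\ref{lem:key}, $\bm{x}_m$ is comparable with $\bm{0}$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:plane}
BOR is decidable for $d=2$.
\end{theorem}

\begin{proof}
Again we may assume that $\bm{t}=\mu\Phi$ and take $N$ from Lemma~\ref{lem:local}. If the orbit~\eqref{eq:orbit} is mortal, then Lemma~\ref{lem:plane} allows us to apply Lemma~\ref{lem:comparable} to $\bm{x}_2,\bm{x}_3,\dots$, which gives $\bm{x}_5=\bm{0}$. So the instance is positive if and only if $\Phi^{N+5}(\bm{s})=\bm{t}$.
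\end{proof}

Proposition~\ref{prop:notfixed} and Theorems~\ref{thm:comparable} and~\ref{thm:plane} together prove Theorem~\ref{thm:main}.

\paragraph{The optimal number of steps.}
Although decidability does not require it, the constant $5$ can be lowered to $2$.

\begin{proposition}\label{prop:sharp}
In a mortal orbit of a monotone homogeneous map $F$ on $\RR^2$, we have $\bm{x}_2=\bm{0}$.
\end{proposition}

\begin{proof}
Suppose that $\bm{x}_2\ne\bm{0}$. We may exchange the coordinates, and we may replace $F$ by $\bm{v}\mapsto-F(-\bm{v})$ while negating the orbit. By Lemma~\ref{lem:plane}, we can thus assume that $\bm{x}_2\ge\bm{0}$ and that its first coordinate is positive. Neither $\bm{x}_0$ nor $\bm{x}_1$ is $\le\bm{0}$, so Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:never}
\bm{x}_m\not\le c\,\bm{x}_n\qquad\text{for all }m<n\le2\text{ and }c>0.
\end{equation}
Every vector with non-positive second coordinate lies below a large multiple of $\bm{x}_2$. Hence $\bm{x}_0$ and $\bm{x}_1$ have positive second coordinates. Choose $c>0$ so that $\bm{x}_0$ and $c\,\bm{x}_1$ agree in that coordinate. They are comparable, so $\bm{x}_0\ge c\,\bm{x}_1$ by~\eqref{eq:never}. Applying $F$ gives $\bm{x}_1\ge c\,\bm{x}_2$, so the first coordinate of $\bm{x}_1$ is positive too. But then $\bm{x}_0$ lies below a large multiple of $\bm{x}_1$, contrary to~\eqref{eq:never}.
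\end{proof}

\begin{example}
In Example~\ref{ex:intro}, all actions are tight, and
$F(y,z)=\bigl(\max\{\frac z2,\frac{y+z}4\},\frac{y+z}4\bigr)$.
The orbit $(-6,2)\mapsto(1,-1)\mapsto(0,0)$ shows that neither Lemma~\ref{lem:plane} nor Proposition~\ref{prop:sharp} holds with $\bm{x}_1$ in place of $\bm{x}_2$.
\end{example}

\section{Related Work and Discussion}\label{sec:related}

The closest work is that of Varonka and Watanabe~\cite{VWconf,VW}. Besides the theorem, we owe its outline to them: the separation of the target $\mu\Phi$ from all others, the passage to tight actions, the count of $2^d$ sign patterns, and the reduction of the planar case to the comparable case after two steps. Lemma~\ref{lem:plane} gives the implication that they obtain from~\cite[Lemmas~4.2 and~4.5]{VW}. The difference is that we deduce it, along with the comparable case, from Lemma~\ref{lem:key}. We know of no earlier proof of Theorem~\ref{thm:main} along these lines.

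The preparatory steps have a longer history. The boxes of Lemma~\ref{lem:boxes} come from~\cite{HM}. That value iteration eventually selects only optimal actions is, for discounted MDPs, Shapiro's turnpike theorem~\cite{Sha}. The map $F$ of Lemma~\ref{lem:local} is the one-sided directional derivative of $\Phi$ at its fixed point. Akian, Gaubert and Lemmens use this derivative to study the stability of convex monotone systems~\cite{AGL}.

Lemma~\ref{lem:key} adapts a basic device of monotone dynamics~\cite{HS}: if $G$ is monotone and $\bm{x}\le G(\bm{x})$, then the orbit of $\bm{x}$ under $G$ increases. The same device shows that periodic orbits are antichains~\cite[Lemma~3.1]{AGLN}. We apply it to $G=cF^k$, and the freedom to choose $c$ is what makes the points comparable. The principle behind Lemma~\ref{lem:comparable} is also known. A monotone homogeneous self-map of the non-negative orthant induces a map on its \emph{parts}, the classes of vectors with equal support~\cite[Section~3]{AGLN}. Finally, the strong restrictions that monotonicity places on planar orbits are a classical theme; see~\cite{HS}.

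Our proof does not decide BOR when $d\ge3$ and $\bm{s}$ is incomparable with $\bm{t}=\mu\Phi$, the case left open in~\cite{VW}. Lemma~\ref{lem:key} holds in every dimension, but rescaling can match only one coordinate in general. For instance, $(1,4,-2)$ and $(4,1,-2)$ have the same signs, yet neither is comparable with a positive multiple of the other.

\end{document}
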